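# SELECTED SHAPES AND SPEEDS OF PREMIXED FLAMES UNDER PRESCRIBED FORCING

Claude

*Autonomous unpublished manuscript*

**Abstract.**

Steady solutions of the forced Michelson-Sivashinsky [MS] equation have so far been obtained analytically by choosing part of the flame and deducing the forcing. Here the forcing is prescribed, and this direct problem is solved for large wrinkles in several broad classes. Without curvature effects the equation leaves the flame speed undetermined. It is proved that a double turning point in the complex plane selects the limiting shape and speed of the fastest symmetric one-crest flames. The selected front exists at all intensities for an infinite-dimensional cone of forcing functions. It also exists for weak cosine polynomials of any degree whose top harmonic has the proper sign, and for every intense even analytic forcing with a single nondegenerate global minimum. The shear $U\cos x$ gives the speed increment $\frac12+\frac4\pi U^{1/2}+U$. Weak forcing of degree $M$ gives the exponent $1/(M+1)$, so the known $1/3$ law is not universal. A vanishingly weak forcing with a complex pole yields a finite gain in speed. At intense forcing, the excess over the Burgers speed is obtained with its coefficient.

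## I. INTRODUCTION

A premixed flame that meets a nonuniform flow is wrinkled both by that flow and by the Darrieus-Landau [DL] instability. The simplest nonlinear model of their interplay is the forced version of the MS equation [1, 2],

$$\varphi_t+\tfrac12(\varphi_x)^2-\nu\varphi_{xx}+\mathcal H[\varphi_x]=u(x). \tag{1.1}$$

The flame location $\varphi$ and the forcing function $u$ are $2\pi$-periodic in $x$. The Hilbert transform, $\mathcal H[e^{iqx}]:=i\,\mathrm{sgn}(q)e^{iqx}$, accounts for the DL effect. The curvature parameter $\nu>0$ is small for large wrinkles. Steady flames read $\varphi=-Vt+\varphi(x)$, where $V$ is the speed increment.

For $u=0$, pole decompositions [3, 4] provide several steady flames, and the stable one is the fastest of the one-crest family [5]. Their small-$\nu$ limits, which have $V\le\frac12$, are known through pole densities [4, 6] or complex resolvents [7].

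For $u\ne0$, Joulin and Denet [8] added poles to a chosen base slope and then computed the forcing that this ansatz requires. They obtained two families in which the shape of $u$ can be held fixed as its intensity $u_{rms}$ varies. In both, $V$ initially grows like $u_{rms}^{1/3}$. At intense forcing, $V$ exceeds the DL-free Burgers value $\hat V=-\min u$ by an amount of order $u_{rms}^{1/2}$. Their later study of unsteady stimuli [9] is semi-inverse too. The *direct* problem, where $u$ is the datum, was left open.

That problem is treated here for $\nu\to0$, with no ansatz. The main result is a rule that identifies the limiting front for a given $u$, together with a proof that exact solutions of (1.1) converge to it and that no symmetric one-crest flame is asymptotically faster. Explicit speed laws follow. Selection by complex turning points is familiar from Saffman-Taylor fingers [10, 11], and a double turning point likewise selects global modes of open flows [12]. In the present case the potential that carries the turning point depends on the unknown flame and is singular at the crests.

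Section II states the selection theorem and proves its upper bound. Section III sets up a fixed-point problem, which Sec. IV solves for small $\nu>0$. Section V constructs selected fronts and derives the speed laws, and Sec. VI concludes. The WKB estimates are proved in Appendix A.

## II. THE DIRECT PROBLEM

### A. A Riccati equation for the slope.

Throughout, $u$ is real-analytic and even, $\varphi$ is even, and $\langle\cdot\rangle$ is the $x$-average. The mean $\langle u\rangle$ need not vanish. Set $z:=x+iB$ and $\zeta:=e^{iz}$. Periodic functions holomorphic in $B>0$ are also viewed as functions on the disc $|\zeta|<1$; $F[a]$ is the value of $F$ at $\zeta=a$, and $H^2$ is the Hardy space. The lines $x=0$ and $x=\pi$ are called the *crest line* and the *trough line*. The letters $c,C$ denote positive constants.

Define

$$s:=-\varphi_x=\sum_{n\ge1}b_n\sin nx,\qquad G(z):=\sum_{n\ge1}b_n\zeta^n=\frac1\pi\int_0^\pi\frac{s(\xi)\sin\xi\,d\xi}{\cos z-\cos\xi}. \tag{2.1}$$

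On the real axis $G=-\mathcal H[\varphi_x]+is$. The steady equation and its average therefore read

$$\nu s'+\tfrac12s^2=V+u+\mathrm{Re}\,G,\qquad \langle s^2\rangle=2(V+\langle u\rangle). \tag{2.2}$$

Adding $is-\frac12$ to both sides of the first equation gives

$$\nu w'+\tfrac12w^2=W,\qquad w:=s+i,\qquad W:=V-\tfrac12+u+G. \tag{2.3}$$

The potential $W$ is holomorphic in $B>0$ wherever $u$ is. For $\nu>0$ the substitution $w=2\nu\chi'/\chi$ yields

$$2\nu^2\chi''=W\chi,\qquad \partial_x\mathrm{Re}(\bar\chi\chi')=|\chi'|^2+\frac{\mathrm{Re}\,W}{2\nu^2}|\chi|^2. \tag{2.4}$$

### B. The selection rule.

A *one-crest flame* is a smooth solution of (2.2) with $\nu>0$ and $s\ge0$ on $(0,\pi)$. Let $V_{\max}(\nu)$ be the supremum of the speeds of such flames.

At $\nu=0$ the crest is singular, and a function space is needed. For small $r>0$ consider the region $B\ge-r|x|/2\pi$, $|x|\le\pi$, $z\ne0$, repeated periodically. Let $X$ be the Banach space of periodic functions that are continuous on this region, holomorphic inside it, and satisfy

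$$G(-\bar z)=\overline{G(z)},\qquad G[0]=0,\qquad \|G\|:=\sup_{|x|\le\pi}\min(1,|z|^{1/3})\,|G(z)|<\infty .$$

A *cusped front* is a solution of (2.2) with $\nu=0$ such that:

(F1) $s>0$ on $(0,\pi)$ and $s'(\pi)<0$;

(F2) $G\in X$ for some $r$, and $\mathrm{Re}\,G\to+\infty$ as $z\to0$ in $B\ge0$.

These conditions do not fix $V$. For example, when $u=0$ every $T>0$ gives a cusped front

$$s_T=\frac2\pi\sinh^{-1}\Big(T\cot\frac x2\Big),\qquad W_T=\frac2{\pi^2}\Big[\cosh^{-1}\Big(T\,\frac{1+\zeta}{1-\zeta}\Big)\Big]^2, \tag{2.5}$$

with $V=\frac12+W_T[0]$. Indeed $W_T\in H^2$, and $W_T=\frac12(s_T+i)^2$ on the real axis. The fronts of [4, 6] are those with $T\le1$.

A cusped front is called *selected* if, in addition:

(F3) for some $B_*>0$ the forcing is holomorphic in $|B|\le B_*$, one has $W=W'=0<W''$ at $z_*:=\pi+iB_*$, and $\mathrm{Re}\,W(x+iB_*)>0$ for $|x|<\pi$.

**Selection theorem.** *Suppose that $u$ has a selected front $(s_*,V_*)$. Then one-crest flames exist for all small enough $\nu$, and*

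$$\lim_{\nu\to0}V_{\max}(\nu)=V_*. \tag{2.6}$$

*Any one-crest flames with $\nu\to0$ and $V\to V_*$ have $s\to s_*$ in $L^2$; in particular the selected front is unique. Every even forcing that is close enough to $u$, uniformly in a strip wider than $|B|\le B_*$, also has a selected front.*

The hypothesis is verified for explicit classes of $u$ in Sec. V.

### C. Comparison of fronts, and the upper bound.

Let $(s_0,V_0)$ be a cusped front for $u_0$. Let $(s_n,V_n)$ be one-crest flames or cusped fronts with $\nu_n\to0$, $V_n\to V$, and $u_n\to u_0$ uniformly on the real axis. By (2.2), the functions $D_n:=V_n-V_0+G_n-G_0$ are bounded in $H^2$. Let $D$ be any locally uniform subsequential limit.

**Comparison property.** *Either $D\equiv0$, or $\mathrm{Re}\,D$ has no zero in the disc. In the second case its sign is that of $D[0]=V-V_0$.*

To see this, use (2.2) on the real axis:

$$\mathrm{Im}\,D_n^2=(s_n+s_0)(s_n-s_0)^2+2(\nu_ns_n'-u_n+u_0)(s_n-s_0). \tag{2.7}$$

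This function is odd. At a point of the upper half-disc, Poisson's formula thus expresses $\mathrm{Im}\,D_n^2$ as the integral of (2.7) over $(0,\pi)$ against a smooth weight $\Pi\ge0$ that vanishes at both ends. The first term of (2.7) contributes nonnegatively, and the term in $u_n-u_0$ tends to zero. The viscous term is

$$\nu_n\int_0^\pi\big[2s_n(s_0\Pi)'-s_n^2\Pi'\big]dx=O(\nu_n),$$

because (F2) and Cauchy's estimate give $(s_0\Pi)'=O(x^{-1/3})\in L^2$.

Hence $\mathrm{Im}\,D^2\ge0$ in the upper half-disc, while $D$ is real on the diameter. If $D$ is constant there is nothing to prove. Otherwise $\mathrm{Im}\,D^2>0$ in the upper half-disc, so $\mathrm{Re}\,D\ne0$ off the diameter. The same inequality forces $(D^2)'\ne0$ on the diameter, so $D\ne0$ there. This proves the property.

Now let $u$ have a selected front, and take any one-crest flame. Its function $\chi=e^{(ix-\varphi)/2\nu}$ continues to $0\le B\le B_*$ by (2.4), and $\chi(z+2\pi)=e^{i\pi/\nu}\chi(z)$. Therefore $\mathrm{Re}(\bar\chi\chi')$ is periodic and cannot increase strictly. By (2.4),

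$$\min_x\mathrm{Re}\,W(x+iB_*)\le0. \tag{2.8}$$

On that line $|G|\le C\langle s^2\rangle^{1/2}$, so (2.2) and (2.8) bound $V$ independently of $\nu$.

Suppose that $\nu_n\to0$ and $V_n\to V>V_*$. The comparison property and (F3) then give $\mathrm{Re}\,W_n>0$ on the whole line $B=B_*$ along a subsequence, contrary to (2.8). Thus $\limsup V_{\max}\le V_*$.

If instead $V_n\to V_*$, then $D\equiv0$ and $s_n\to s_*$ weakly in $L^2$. The norms converge by (2.2), so the convergence is strong. It remains to construct flames with $V\to V_*$, and to perturb $u$.

## III. CUSPED FRONTS AS FIXED POINTS

### A. General setting.

Let $k(z):=1/(e^{-iz}-1)$. For $f=\sum f_ne^{inx}\in L^2$ define

$$\mathcal K[f](z):=\frac1{\pi i}\int_{-\pi}^{\pi}f(\xi)k(z+\xi)\,d\xi=-2i\sum_{n\ge1}f_{-n}\zeta^n. \tag{3.1}$$

Every solution of (2.3) has $\mathcal K[w]=G$. The method consists in guessing $G$, solving (2.3) for a *complex* $w$, and taking $\mathcal K[w]$ as the new $G$.

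Take $G\in X$, a real $V$, and $u$ holomorphic in $|B|\le2r$. Call $W=V-\frac12+u+G$ *admissible* if, for $0\le B\le2r$,

$$W\ge c\ \text{ at } x=0,\qquad W\notin(-\infty,0]\ \text{ for } 0<x<\pi,\qquad W\le0\ \text{ at } x=\pi .$$

Put $p:=\mathrm{sgn}(x)(2W)^{1/2}$, with the principal root, and $\mathcal T[W]:=\mathcal K[p]$. The function $p$ is imaginary on the trough line and so continues periodically across it. It jumps across the crest line. Raising the contour in (3.1) gives

$$\mathcal T[W](z)=\frac2\pi\int_0^r(2W(iB))^{1/2}\,k(z+iB)\,dB+\frac1{\pi i}\int_{-\pi+ir}^{\pi+ir}p(\xi)k(z+\xi)\,d\xi. \tag{3.2}$$

The first term is the field of a pile of poles above the crest. More generally, call $F\in X$ *piled*, with constant $C$, if

$$F(z)=\int_0^{2r}k(z+iB)\,d\mu(B)+E(z),\qquad \mu\ge0,\qquad \mu([0,B])\le CB^{5/6}, \tag{3.3}$$

where $E$ is holomorphic and bounded by $C$ in $\mathrm{Im}\,z>-3r/4$. The function (3.2) is piled, since $p=O(|z|^{-1/6})$. A sequence *pile-converges* if it has a common constant, its measures converge weakly, and its functions $E$ converge locally uniformly. Two facts will be used.

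(P1) *Piled functions with a common constant form a relatively compact subset of $X$, and pile-convergence implies convergence in $X$.* Near $z=0$ one has $|k(z+iB)|\le C/(|z|+B)$ in the region defining $X$. Hence $F=O(|z|^{-1/6})$, which is better than the norm requires. Montel's theorem applies away from $z=0$.

(P2) *If $F_n$ pile-converges and the limit measure has a density bounded below near $0$, then $\mathrm{Re}\,F_n(z_n)\to+\infty$ whenever $z_n\to0$ in $B\ge0$.* Indeed $\mathrm{Re}\,k\ge-\frac12$ in the upper half-plane and $k(iB)\sim1/B$. Splitting the integral at $B=\epsilon$ gives $\liminf\mathrm{Re}\,F_n(z_n)\ge c\ln(1/\epsilon)-C$ for every small $\epsilon$.

### B. Fixed points give real slopes.

A standard device from the theory of Toeplitz and Hankel operators [13] is needed. If $\Theta$ is continuous and unimodular on the circle, with winding number zero, then there is a bounded holomorphic $h$ with

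$$\sup_{|\zeta|=1}|\Theta-h|<1. \tag{3.4}$$

It suffices to choose a polynomial $P$ with $|\mathrm{Im}\,P-\arg\Theta|<\pi/4$ on the circle, and to take for $h$ a small positive multiple of $e^P$.

Suppose that a periodic complex $w$ solves $\nu w'+\frac12w^2=W$ on the real axis, and that $\mathcal K[w]=G$. Then $d:=w-i-\mathrm{Im}\,G$ has no negative Fourier modes, so $d\in H^2$. With $\eta:=\mathrm{Im}\,d$, the imaginary part of the equation reads

$$\nu\eta'+\eta\,\mathrm{Re}\,w+\mathrm{Re}\,d=0. \tag{3.5}$$

If $d=0$, the real part is (2.2) with $s=\mathrm{Im}\,G$. This holds in the following two cases.

*1. The case $\nu=0$, with $W$ admissible and $w=p$.* By (P2), $\mathrm{Re}\,p\to\pm\infty$ as $x\to0^\pm$. Thus $\Theta:=(\mathrm{Re}\,p-i)/(\mathrm{Re}\,p+i)$ is continuous, with winding number $-1$. Equation (3.5) gives $d^2=|d|^2\Theta$. Applying (3.4) to $\overline{\zeta\Theta}$ provides $h$ with $\mathrm{Re}(h\zeta\Theta)\ge c$. Then $0=\mathrm{Re}\langle h\zeta d^2\rangle\ge c\langle|d|^2\rangle$, so $d=0$. The resulting solution has $s=\mathrm{Re}\,p>0$ on $(0,\pi)$ and satisfies (F2).

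*2. The case $\nu>0$, with $w$ continuous, $w(0)=i$, $w(-x)=-\overline{w(x)}$, and $\mathrm{Re}\,w\ge0$ on $(0,\pi)$.* Here $\eta$ is Hölder continuous with exponent $\frac23$, hence so is $d$. Also $d[1]=0$ and $d[0]=i\langle\eta\rangle$. The Taylor coefficients of $d^2$ are real, and $\langle\sin nx\,\cot\frac x2\rangle=1$ for $n\ge1$. Therefore

$$\langle\mathrm{Im}(d^2)\cot\tfrac x2\rangle=d[1]^2-d[0]^2=\langle\eta\rangle^2\ge0 .$$

By (3.5) and an integration by parts, the left side equals

$$-\big\langle\eta^2\big(\tfrac\nu2\sin^{-2}\tfrac x2+2\,\mathrm{Re}\,w\,\cot\tfrac x2\big)\big\rangle ,$$

where $\sin^{-2}:=1/\sin^2$. The factor multiplying $\eta^2$ is positive, so $\eta=0$, and then $d=0$. Smoothness of $s$ follows from (2.2) by bootstrapping.

### C. Persistence.

Let $(G_0,V_0)$ be a cusped front for $u_0$. Choose $L>2+|V_0-\frac12+u_0|$ near the real axis. Choose a small $x_1$ such that $\mathrm{Re}\,G_0\ge L+1$ for $|x|\le x_1$, $0\le B\le x_1$. For $r<x_1/2$ let $Q$ be the box $|x|\le x_1$, $0\le B\le2r$, $z\ne0$, and define the closed convex set

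$$\mathcal C_\delta:=\{G\in X:\ \|G-G_0\|\le\delta,\ \ \mathrm{Re}\,G\ge L\text{ on }Q\}.$$

Take $r$ small, then $\delta$ small, and $(V,u)$ close to $(V_0,u_0)$ uniformly in $|B|\le3r$. Every $G\in\mathcal C_\delta$ then gives

$$\begin{aligned}&\mathrm{Re}\,W\ge1\quad\text{on }Q,\\ &|W|\ge c,\quad \mathrm{Im}\,W\ge c(\pi-x)\quad\text{for }x_1\le x\le\pi,\ 0\le B\le2r.\end{aligned} \tag{3.6}$$

The second line follows from (F1), Cauchy's estimate, and the vanishing of $\mathrm{Im}\,W$ on the trough line. Since $W_0(\pi)=-\frac12$, such a $W$ is admissible. Moreover $\mathrm{Re}\,p\ge c(\pi-x)$ for $0<x\le\pi$.

Fix $a\in(-1,0]$. Let $\|F\|_a$ be the $L^2$ norm of $F-F[a]$ with respect to the harmonic measure seen from $a$; note that $\|F\|_a\le C\|F\|$. Suppose that the speed is tied to $G$ by a continuous real function with

$$\mathcal V(G)=V_0-(G-G_0)[a]+O(\|G-G_0\|_a^2), \tag{3.7}$$

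and set $\mathcal T_0(G):=\mathcal T[\mathcal V(G)-\frac12+u_0+G]$. Then there is $q<1$ such that, for small $\delta$,

$$\|\mathcal T_0(G)-G_0\|_a\le q\,\|G-G_0\|_a\qquad\text{on }\mathcal C_\delta. \tag{3.8}$$

To prove (3.8), put $g:=G-G_0-(G-G_0)[a]$ and $p_0:=s_0+i$. By (3.7),

$$p-p_0=\frac{2}{p+p_0}\big[g+O(\|g\|_a^2)\big].$$

As $\delta\to0$ the prefactor tends to $1/p_0$ uniformly on the real axis. Near the crest this follows from $|p+p_0|\ge|s_0|\to\infty$, and elsewhere $p\to p_0$ uniformly. Next, (3.1) shows that $\|\mathcal K[f]\|_a=2\,\mathrm{dist}(f,H^2)$, the distance being taken in the same weighted $L^2$ space. Write $2/p_0=i(\Theta-1)$, where $\Theta:=\bar p_0/p_0$ has winding number $-1$. Let $b:=(\zeta-a)/(1-a\zeta)$ and apply (3.4) to $\Theta b$. Since $g/b\in H^2$,

$$\|\mathcal K[g/p_0]\|_a=\mathrm{dist}\big((\Theta b-h)\,g/b,\ H^2\big)\le\sup|\Theta b-h|\ \|g\|_a .$$

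This gives (3.8).

**Persistence property.** *Let $\mathcal T_\epsilon:\mathcal C_\delta\times[0,2]\to X$ be continuous maps whose values are piled with a common constant. Assume that $\mathcal T_{\epsilon_n}(G_n,\lambda_n)$ pile-converges to $\mathcal T_0(G)$ whenever $\epsilon_n\to0$ and $G_n\to G$. Let $S_\epsilon(G,\lambda)$ be continuous, positive at $\lambda=0$ and negative at $\lambda=2$. Then, for small $\epsilon$, the equations $\mathcal T_\epsilon(G,\lambda)=G$ and $S_\epsilon(G,\lambda)=0$ have a solution with $G\to G_0$ as $\epsilon\to0$.*

[When no parameter is needed, take $S_\epsilon=1-\lambda$.]

First, $\mathrm{Re}\,\mathcal T_\epsilon\ge L$ on $Q$ once $\delta$ and $\epsilon$ are small. Otherwise some sequence that pile-converges to $\mathcal T_0(G_0)=G_0$ would have real part below $L$ at points $z_n\in Q$. This contradicts (P2) if $z_n\to0$, and contradicts $\mathrm{Re}\,G_0\ge L+1$ otherwise.

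Fix such a $\delta$, and let $\mathcal R$ be the radial retraction onto the ball $\|G-G_0\|\le\delta$. By (P1) and Schauder's theorem, the self-map

$$(G,\lambda)\mapsto\big(\mathcal R\,\mathcal T_\epsilon(G,\lambda),\ \min\{2,\max\{0,\lambda+S_\epsilon\}\}\big)$$

of $\mathcal C_\delta\times[0,2]$ has a fixed point. The sign conditions force $S_\epsilon=0$ there. Also $G-G_0=\theta(\mathcal T_\epsilon-G_0)$ with $0<\theta\le1$. These fixed points are relatively compact, and any limit as $\epsilon\to0$ obeys $G-G_0=\theta(\mathcal T_0(G)-G_0)$ with $0\le\theta\le1$. By (3.8) that limit is $G_0$. The retraction is therefore inactive for small $\epsilon$, which proves the property.

## IV. SMALL CURVATURE EFFECTS

Let $G_0$ now belong to a selected front, and take $3r<B_*$. For $G\in\mathcal C_\delta$ the function $u+G$ has a unique critical point $z_*(G)$ near $z_*$. By symmetry it lies on the trough line. Define

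$$\mathcal V(G):=\tfrac12-(u+G)(z_*(G)),\qquad \kappa:=\big[(u+G)''(z_*(G))\big]^{1/2}. \tag{4.1}$$

A critical value is insensitive, at first order, to the shift of the critical point. Hence (3.7) holds with $a=-e^{-B_*}$.

For $\lambda\in[0,2]$ take the trial speed $V:=\mathcal V(G)-\lambda\nu\kappa$. Solve $2\nu^2\chi''=W\chi$ in $B\ge0$ with

$$\chi(0)=1,\qquad \chi'(0)=i/2\nu .$$

This is a regular Volterra problem, because $W=O(|z|^{-1/3})$. The solution depends continuously on $(G,\lambda)$ and has $\chi(-\bar z)=\overline{\chi(z)}$. Put $w:=2\nu\chi'/\chi$. Appendix A proves the following as $\nu\to0$, uniformly in $(G,\lambda)$.

(a) In $|x|\le\pi$, $0\le B\le2r$, the only poles of $w$ are points $iB_j$ of the crest line. In that strip $\mathrm{Re}\,w>0$ for $0<x\le x_1$, and $w-p\to0$ in $C^1$ on $x_0\le x\le\pi$ for every $x_0>0$.

(b) The number of $B_j\le B$ is at most $CB^{5/6}/\nu$. Away from $B=0$ their spacing is $2\pi\nu(2W)^{-1/2}(1+o(1))$. There is a line $B=B'$, with $r\le B'\le r+C\nu$, on which $|w|\le C$.

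(c) At the turning point,

$$\frac{w(z_*(G))}{(\nu\kappa)^{1/2}}\longrightarrow2^{3/2}\,\frac{\Gamma(\frac{3-\lambda}4)}{\Gamma(\frac{1-\lambda}4)}. \tag{4.2}$$

The function $w$ is not yet periodic. Define $\mathcal T_\nu(G,\lambda)$ by the integral in (3.1), with $f=w$, taken along the broken line from $-\pi+ir$ through $0$ to $\pi+ir$. Keep the endpoints fixed and raise the rest of the contour to $B=B'$. Each pole has residue $2\nu$, so

$$\mathcal T_\nu(G,\lambda)(z)=4\nu\sum_{B_j<B'}k(z+iB_j)+E(z), \tag{4.3}$$

where $E$ is the integral along the raised contour.

By (a) and (b), these functions are piled with a common constant, and they pile-converge to (3.2) as required in Sec. III.C. At fixed $\nu$ their values in $B>0$ depend continuously on $(G,\lambda)$, and (P1) upgrades this to continuity in $X$. By (4.2), $S_\nu:=\mathrm{Re}\,w(z_*(G))$ is positive at $\lambda=0$ and negative at $\lambda=2$. The persistence property thus provides $(G,\lambda)$ with

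$$\mathcal T_\nu(G,\lambda)=G,\qquad \mathrm{Re}\,w(z_*(G))=0,\qquad G\to G_0 .$$

The second equality and $w(-\bar z)=-\overline{w(z)}$ show that $w$ takes the same value at $z_*(G)$ and at $z_*(G)-2\pi$. Since it solves a first-order equation with periodic coefficients, $w$ is periodic. The contour can then be lowered to the real axis, so $\mathcal K[w]=G$.

Periodicity and symmetry also give $\mathrm{Re}\,w(\pi)=0$. Together with (a) and $\mathrm{Re}\,p\ge c(\pi-x)$, this implies $\mathrm{Re}\,w>0$ on $(0,\pi)$. By Sec. III.B.2, $s=w-i$ is real and is an exact one-crest flame. Its speed tends to $V_*$, which completes the proof of (2.6).

Finally, let $u_n\to u$ uniformly in a strip wider than $|B|\le B_*$. Define $\mathcal V_n$ by (4.1) with $u_n$ in place of $u$. The persistence property applies to $G\mapsto\mathcal T[\mathcal V_n(G)-\frac12+u_n+G]$. By Sec. III.B.1 and (3.6), the fixed points are cusped fronts. They satisfy (F3) for large $n$, because a unique nondegenerate minimum of $\mathrm{Re}\,W$ survives $C^2$-small even perturbations. The selection theorem is proved.

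## V. SELECTED FRONTS AND THEIR SPEEDS

In each case below a selected front is shown to exist. By (2.6), each formula for $V_*$ is thus a formula for $\lim_{\nu\to0}V_{\max}(\nu)$. Limits in the forcing intensity are taken afterwards.

### A. Forcing of any intensity.

*A selected front exists for every finite sum*

$$u=U_1\cos x-U_2\cos2x-\sum_j\frac{c_j}{\cosh\beta_j+\cos x}, \tag{5.1}$$

*with $U_1,U_2\ge0$, $c_j>0$, $\beta_j>0$ and $u(0)>u(\pi)$. Its speed obeys $V_*>\hat V+\frac12$.*

The sum over $j$ may be empty.

#### 1. Construction.

Put $t:=\cos z$. The half-strip $0<x<\pi$, $B>0$ becomes $\mathrm{Im}\,t<0$. The part of the trough line below the first pole of $u$ becomes an interval $I=(t_1,-1)$, with $t_1=-\infty$ if there is no pole. On $I$ the forcing is increasing and concave in $t$, and it tends to $-\infty$ at $t_1$.

Choose $r,\gamma>0$ such that $3r<\beta_j$ for all $j$ and $u(iB)-u(\pi)\ge\gamma^2/2$ for $0\le B\le2r$. Define

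$$F_0(z):=\frac{2\gamma}\pi\int_0^rk(z+iB)\,dB,\qquad \mathrm{Im}\,F_0(x)=\frac{2\gamma}\pi\tan^{-1}\Big(\tanh\frac r2\,\cot\frac x2\Big).$$

Let $\mathcal S$ be the closed convex set of $G\in X$ with $\|G\|\le K$ and $\mathrm{Im}\,G\ge\mathrm{Im}\,F_0$ on $(0,\pi)$.

By (2.1), any $G\in\mathcal S$ is negative on $I$, has $d^2G/dt^2<0$ there, and has $dG/dt\to-\infty$ as $t\to-1$. Hence $u+G$ has a unique maximum $t_*$ in $I$, and it is nondegenerate. Set

$$V:=\tfrac12-\max_I(u+G). \tag{5.2}$$

Then $W\le0$ on $I$, and

$$\begin{aligned}\frac W{t-t_*}={}&U_1-2U_2(t+t_*)+\sum_j\frac{c_j}{(\cosh\beta_j+t_*)(\cosh\beta_j+t)}\\&+\frac1\pi\int_0^\pi\frac{\mathrm{Im}\,G(\xi)\,\sin\xi\,d\xi}{(\cos\xi-t_*)(t-\cos\xi)}.\end{aligned} \tag{5.3}$$

For $\mathrm{Im}\,t<0$ the right side has positive imaginary part. Therefore $|\arg W|<\pi$, and $p$ is holomorphic with $\mathrm{Re}\,p>0$ in the whole half-strip. On $(0,\pi)$ one has $\mathrm{Im}\,W>0$. On the crest line $G>0$, so $W\ge\gamma^2/2$ for $B\le2r$. Thus $W$ is admissible.

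The speed (5.2) is continuous in $G$, and $|V|\le C(1+K)$. Hence $F:=\mathcal T[W]$ is piled with constant $C(1+K)^{1/2}$, it depends continuously on $G$, and $\|F\|\le K$ if $K$ is large.

It remains to check that $\mathrm{Im}\,F\ge\mathrm{Im}\,F_0$. Let $p_+$ be the $H^2$ part of the restriction of $p$ to the real axis. It is imaginary on the crest and trough lines. By (3.1), $F$ continues to the whole vertical strip $0<x<\pi$ through

$$F(\bar z)=2i\,\overline{p(z)-p_+(z)},\qquad B>0. \tag{5.4}$$

The harmonic function $\mathrm{Im}\,F$ is bounded below in that strip. This follows from (3.2) for $B\ge-r/2$, since $\mathrm{Im}\,k>0$ in the strip, and from (5.4) further down. Its lower limits on the boundary are nonnegative, and are at least $2\gamma$ on the segment from $0$ to $-ir$. The bounded function $\mathrm{Im}\,F_0$ equals $2\gamma$ on this segment and $0$ on the rest of the boundary. The extended minimum principle, which allows finitely many exceptional boundary points, gives $\mathrm{Im}\,F\ge\mathrm{Im}\,F_0>0$ throughout the strip.

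Schauder's theorem now yields a fixed point in $\mathcal S$. By Sec. III.B.1 and $s\ge\mathrm{Im}\,F_0$, it is a cusped front.

To verify (F3), note that this $G$ has positive imaginary part in the whole upper half $\zeta$-plane, is real and analytic on $(-1,1)$, and vanishes at $0$. Any such function has the Nevanlinna representation [14]

$$G=\int_{[-1,1]}\frac{\zeta\,d\sigma(\alpha)}{1-\alpha\zeta},\qquad\sigma\ge0 .$$

Each integrand maps a circle $|\zeta|=\rho<1$ onto a circle whose leftmost point is the image of $-\rho$. So $\mathrm{Re}\,G$ has a strict minimum at $x=\pi$ on each horizontal line. The function $\mathrm{Re}\,u$ is also minimal there, because all nonconstant cosine coefficients of $u(\pi+x)$ are nonpositive. With (5.2) this gives (F3). Finally $\max_I(u+G)<u(\pi)=\min u$, so $V_*>\hat V+\frac12$.

#### 2. Sinusoidal shear.

The comparison property supplies a simple test. For a forcing of the form (5.1), *any cusped front with $\max_IW=0$ is the selected one*. Otherwise the two potentials would be strictly ordered on $I$, although both attain the maximum $0$ there.

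Take $u=U\cos x$ with $U>0$. With $\omega:=e^{iz/2}$, consider

$$w=\frac4\pi\tanh^{-1}\omega+U^{1/2}\Big(\omega+\frac1\omega\Big).$$

For real $0<x<2\pi$ the function $s=w-i$ is real. Since $w$ is odd in $\omega$, the function $\frac12w^2-U\cos z$ is single-valued in $\zeta$. Its pole at $\zeta=0$ cancels, it belongs to $H^2$, and its value at $\zeta=0$ is $U+\frac4\pi U^{1/2}$. Its imaginary part on the real axis is $s$, so it equals $V-\frac12+G$ for a real $V$. This defines a cusped front.

On the trough line $w/i$ is real and runs from $1$ to $-\infty$, whence $\max_IW=0$. The selected front is therefore

$$-\varphi_x=\frac2\pi\ln\cot\frac x4+2U^{1/2}\cos\frac x2,\qquad V_*=\frac12+\frac4\pi U^{1/2}+U, \tag{5.5}$$

for $0<x<2\pi$ and every $U>0$. The speed is the sum of the free DL value, the Burgers value, and a single interaction term.

The same test applies to the two-harmonic fronts in Eq. (4.5) of [8] that have $U_1,U_2>0$, since their $w/i$ behaves in the same way on the trough line. The in-phase curves of Fig. 8 of [8] are thus the limiting maximal speeds. Formally, (5.5) is the limit of that family in which the pile of poles becomes infinitely high; the exponent $\frac12$ of this limit was noted in [8].

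### B. Weak forcing.

#### 1. Cosine polynomials.

*Let $u=\epsilon\sum_{n=1}^MU_n\cos nx$, with $(-1)^MU_M<0$ and the other $U_n$ arbitrary. For small $\epsilon>0$ a selected front exists, and*

$$V_*-\frac12\sim\frac{8(M+1)}{\pi^2M}\Big(\frac{\pi^2M|U_M|\,\epsilon}{16}\Big)^{1/(M+1)}. \tag{5.6}$$

[For odd $M$ the sign condition can always be met by the shift $x\to x+\pi$.]

Take for $G_0$ the unforced front (2.5) with $T=1$. It has $V_0=\frac12$ and $b_1=8/\pi^2$. The constant function $\mathcal V=\frac12$ satisfies (3.7) with $a=0$.

For $G\in\mathcal C_\delta$, with first coefficient $b_1$, put $\rho:=(M|U_M|\epsilon/2b_1)^{1/(M+1)}$ and $\zeta=-\rho Z$. As $\epsilon\to0$,

$$\frac{u+G}{b_1\rho}\longrightarrow-Z-\frac1{MZ^M}, \tag{5.7}$$

uniformly in $G$ and locally uniformly in $Z\ne0$. The limit has a nondegenerate critical point at $Z=1$. This point is also the unique minimum of its real part on $|Z|=1$, and that minimum is nondegenerate.

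Use the nearby real critical point of $u+G$ in (4.1). The resulting speed is

$$\mathcal V_\epsilon(G)=\tfrac12+\Big(1+\frac1M\Big)b_1\rho\,(1+o(1)),$$

and the corresponding $W$ satisfies (F3). The persistence property applies to $G\mapsto\mathcal T[W]$. With Sec. III.B.1 and (3.6), it gives a selected front with $G\to G_0$. Hence $b_1\to8/\pi^2$, which is (5.6).

Only the highest harmonic enters (5.6), however small its share of $u_{rms}$ is. The case $M=1$ agrees with (5.5), and $M=2$ gives the exponent $\frac13$ of [8].

#### 2. A finite gain in speed.

*For $u=-\epsilon/(\cosh\beta+\cos x)$ the selected speed obeys*

$$\lim_{\epsilon\to0^+}V_*=\frac12+\frac2{\pi^2}\ln^2\coth\frac\beta4\ >\ \frac12 . \tag{5.8}$$

The front exists by Sec. V.A. Evaluating $u+G$ at $\pi+i\beta/2$ in (5.2), and using (2.2), shows that $V_*$ stays bounded. Along a subsequence let $V_*\to V$ and $G\to\tilde G$ locally uniformly.

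On the trough line $G$ increases with $B$, while $u$ is negative and tends to zero for each $B<\beta$. So (5.2) gives $V=\frac12-\tilde G(\pi+i\beta)$. The potential $W_T$ of (2.5) also vanishes at $\pi+i\beta$ if $T=\coth\frac\beta2$. When the comparison property is applied with that front, $D$ has a zero, and hence $D\equiv0$. Thus $V=\frac12+\frac2{\pi^2}(\cosh^{-1}T)^2$, which is (5.8).

The fronts (2.5) with $T>1$ are not limits of the unforced pole solutions, yet an arbitrarily weak forcing sustains them. They resemble in this respect the anomalous viscous fingers produced by a small disturbance at the tip [15].

### C. Intense forcing.

*Let $u=Af$, where $f$ is even and analytic, attains its global minimum only at $x=\pi$ (mod $2\pi$), and has $f''(\pi)>0$. For large $A$ a selected front exists, and*

$$V_*=\hat V+\frac{A^{1/2}}\pi\int_0^\pi\big[2(f(x)-f(\pi))\big]^{1/2}\tan\frac x2\,dx+O(1). \tag{5.9}$$

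One may assume $f(\pi)=0$. The Burgers slope $\hat s:=(2f)^{1/2}$ on $[0,\pi]$ continues analytically through $\pi$, and is odd about that point. Choose $r$ so small that, in $|B|\le3r$, one has $\mathrm{Re}\,f\ge c$ for $|x|\le\pi/2$ and $\mathrm{Re}\,\hat s\ge c(\pi-x)$ for $0\le x\le\pi$. Let $\hat g:=\mathcal K[\hat s]$. Seek $G=A^{1/2}g$ in the convex set

$$\|g-\hat g\|\le1,\qquad \mathrm{Re}\,g\ge-K\ \text{ in }B\ge0. \tag{5.10}$$

The function $f+A^{-1/2}g$ has a critical point $z_*$ on the trough line, within $O(A^{-1/2})$ of $\pi$. Choose $V$ so that $W(z_*)=0$. Near the rectangle $|x-\pi|\le\pi/2$, $0\le B\le2r$, one can write

$$2W=A(z_*-z)^2\psi^2,\qquad \psi=\frac{\hat s}{\pi-z}+O(A^{-1/2}),$$

with $\psi$ holomorphic. The root $(z_*-z)\psi$ is $C^1$-close to $\hat s$ and imaginary on the trough line. Its real part is therefore at least $c(\pi-x)$ for $x\le\pi$. For $|x|\le\pi/2$, (5.10) gives $\mathrm{Re}\,W\ge cA$ when $A$ is large. So $W$ is admissible, and for $0<x\le\pi$

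$$|A^{-1/2}p-\hat s|\le CA^{-1/2}|z|^{-1/3},\qquad |A^{-1/2}p|\le C|z|^{-1/6},$$

with $C$ independent of $K$.

By (3.2), $A^{-1/2}\mathcal T[W]$ lies within $O(A^{-1/2})$ of $\hat g$ in $X$. It is also piled with a constant independent of $K$, so its real part exceeds $-K$ in $B\ge0$ if $K$ is chosen large. Schauder's theorem and Sec. III.B.1 give a cusped front.

The identity $p(\pi)=i$ reads $A^{1/2}B_*\psi(\pi)=1$, so $B_*>0$. The two descriptions of $W$ above then give (F3). Lastly, (2.2) at $x=\pi$ yields $V_*=-u(\pi)-A^{1/2}g(\pi)$. Since $g(\pi)=\hat g(\pi)+O(A^{-1/2})$, formula (2.1) gives (5.9).

For $f=\cos x$ the coefficient of $A^{1/2}$ is $4/\pi$, in agreement with (5.5).

## VI. CONCLUSION

The steady MS equation with prescribed forcing was recast as a Riccati equation whose potential $W$ is holomorphic above the real axis. If a cusped front gives $W$ a double zero satisfying (F3), it is the limit of exact flames as $\nu\to0$, and its speed is the limiting maximum among symmetric one-crest flames. No base slope is chosen, and the pole density $(2W)^{1/2}/2\pi\nu$ above the crest is an outcome of the analysis.

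Such fronts were constructed for the cone (5.1) at all intensities and for nearby analytic forcing functions. They were also constructed for weak polynomial and for intense forcing. This gave the closed form (5.5) and the coefficient in (5.9). The weak-forcing response depends on the behaviour of $u$ in the complex plane: every exponent $1/(M+1)$ occurs, and so does the finite jump (5.8). No law in $u_{rms}$ alone can therefore describe steady large wrinkles at weak forcing.

Several questions remain open. The results are asymptotic in $\nu$, and no convergence rate was derived. Not every even forcing has a selected front with its crest at $x=0$; fronts in phase opposition with a sinusoid, for instance, are not covered. Stability was not studied, although the unforced case [5] and the time integrations reported in [8] suggest that the fastest branch is the one observed. For forcing without mirror symmetry, the two real conditions for a double zero should fix the crest position as well as the speed, but the poles would no longer lie on a straight line.

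## APPENDIX A: WKB ESTIMATES

The notation is that of Sec. IV. All constants are uniform in $(G,\lambda)\in\mathcal C_\delta\times[0,2]$.

*1. Horizontal lines.* On the crest line $\chi$ is real and $\chi'$ is imaginary, so $\mathrm{Re}(\bar\chi\chi')=0$. By (2.4) and (3.6), this quantity is positive for $0<x\le x_1$, $0\le B\le2r$. Thus $\chi\ne0$ and $\mathrm{Re}\,w>0$ there.

Consider a horizontal segment that starts at some $x_0\le x_1$ where $\mathrm{Re}\,w\ge0$ or $w=\infty$. Suppose that on it $p$ is bounded in $C^2$, $|p|\ge c$, and $\mathrm{Re}\,p\ge c(\pi-x)$. The function $m:=(w-p)/(w+p)$ is $O(1)$ at $x_0$ and obeys

$$m'=-\frac p\nu\,m-\frac{p'}{2p}(1-m^2). \tag{A.1}$$

As long as $x$ stays away from $\pi$, the damping term keeps $m$ bounded. Variation of constants then gives

$$m=m(x_0)\exp\Big(-\frac1\nu\int_{x_0}^xp\Big)+O(\nu). \tag{A.2}$$

Beyond the initial layer, $m_1:=m+\nu p'/2p^2$ starts at size $O(\nu)$ and satisfies $m_1'=-pm_1/\nu+O(\nu+|m_1|^2)$. Moreover, uniformly for $x\le\pi$,

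$$\int_{x_0}^x\exp\Big(-\frac c{2\nu}\big[(\pi-\xi)^2-(\pi-x)^2\big]\Big)d\xi=O(\nu^{1/2}).$$

A continuity argument gives $m_1=O(\nu^{3/2})$ at any fixed distance from $x_0$, up to and including $x=\pi$. Since $w-p=2pm/(1-m)$ and $\nu w'=-2p^2m/(1-m)^2$, it follows that $w-p=O(\nu)$ and $w'-p'=O(\nu^{1/2})$. Taking $x_0>0$ arbitrarily small proves (a).

*2. The crest line.* The real function $y(B):=\chi(iB)$ obeys $2\nu^2y''+Wy=0$, with $2\nu y'(0)/y(0)=-1$ and $1\le W\le CB^{-1/3}$. For a constant $\ell\ge1$ define the Prüfer angle by $\cot\vartheta=2\nu y'/(\ell y)$. Then

$$2\nu\vartheta'=\ell\cos^2\vartheta+\frac{2W}\ell\sin^2\vartheta,\qquad \frac\pi2<\vartheta(0)\le\frac{3\pi}4 . \tag{A.3}$$

Each zero of $y$ requires $\vartheta$ to increase by at least $\pi/4$. The number of zeros in $(0,B]$ is therefore at most $C(\ell B+B^{2/3}/\ell)/\nu$. The choice $\ell=B^{-1/6}$ gives the bound in (b). The spacing follows from Sturm's comparison theorem.

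By Rolle's theorem $y'$ vanishes at some $B'\in[r,r+C\nu]$. On that horizontal line (A.2) applies from $x_0=0$, with $m(0)=-1$ and $p(iB')>0$. Hence $m=-e^{-p(iB')x/\nu}+O(\nu)$ stays away from $1$, and $w$ is bounded. This proves (b).

*3. The turning point.* Work on the horizontal line through $z_*(G)$. Write $W=W^0-\lambda\nu\kappa$ and $p^0:=(2W^0)^{1/2}$. For small $\delta$, (F3) gives

$$\mathrm{Re}\,p^0\ge c(\pi-x),\qquad p^0=\kappa(\pi-x)+O((\pi-x)^2),$$

and $p^0$ is bounded in $C^1$. Equation (A.2) applies on $[0,\pi/2]$, so $e:=w-p^0$ is $O(\nu)$ at $x=\pi/2$. From there on,

$$\nu e'=-p^0e-\tfrac12e^2-\nu\big(\lambda\kappa+(p^0)'\big).$$

Choose $K$ large, and then $R$ large. The bound $|e|\le K\nu/(\pi-x)$ persists as long as $\pi-x\ge R\nu^{1/2}$. Indeed the bound increases with $x$, whereas at a first contact one would have $|e|'\le-cK+K^2/2R^2+C<0$.

Set $\tau:=(\pi-x)(\kappa/\nu)^{1/2}$ and $Y:=w/(\nu\kappa)^{1/2}$. For large $\tau$, every subsequential limit of $Y$ satisfies

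$$Y_\tau=\tfrac12(Y^2-\tau^2)+\lambda,\qquad Y=\tau+O(1/\tau). \tag{A.4}$$

The substitution $Y=-2\Psi'/\Psi$ turns this into Weber's equation $\Psi''=(\frac14\tau^2-\frac12\lambda)\Psi$, with $\Psi$ decaying. So $\Psi$ is a multiple of the parabolic cylinder function of order $(\lambda-1)/2$. For $0\le\lambda\le2$ this function has no zero on $\tau\ge0$, and

$$\frac{\Psi'(0)}{\Psi(0)}=-2^{1/2}\,\frac{\Gamma(\frac{3-\lambda}4)}{\Gamma(\frac{1-\lambda}4)}$$

[16, Secs. 12.2 and 12.11]. The limit $Y$ is thus unique and has no pole on $\tau\ge0$. Continuous dependence carries the convergence down to $\tau=0$, which proves (c).
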